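\documentclass{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\rA}{\mathsf A}
\newcommand{\rC}{\mathsf C}
\newcommand{\rM}{\mathsf M}
\newcommand{\rQ}{\mathsf Q}
\newcommand{\rX}{\mathsf X}
\newcommand{\bx}{\mathbf x}

\title{Salting against Quantum Advice via Product Moments of Adversary Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
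\maketitle

\begin{abstract}
Salting replaces an oracle by $K$ independent copies and challenges the adversary on a random copy. Classically, $S$ bits of preprocessing then add only about $S/K$ to the success probability of any game. For quantum adversaries making $T$ queries, the known generic bounds are governed by $ST/K$ instead. Dong, Liu, and Wu removed the factor $T$ for property-finding games and left the general case open.

We remove it for every game, every oracle distribution, and quantum advice. If $\eps(T)$ is the best value without salt or advice, the salted game has success probability $O(\eps(2T)+S/K)$, and a salted decision game has advantage $O(\eps(2T)+\sqrt{S/K})$. The game may be interactive and the challenger unbounded. When $S=o(K)$, the factor in front of $\eps$ and the factor in front of $T$ can both be made $1+o(1)$, with an additive error $o(1)$. The proof uses product moments over a uniformly sampled set of salts, with adversary matrices in place of random variables.
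\end{abstract}

\tableofcontents

\section{Introduction}

Concentration inequalities are a standard route to lower bounds against preprocessing. If every fixed algorithm does well on much less than a $2^{-S}$ fraction of the oracles, then choosing among $2^S$ algorithms with the help of advice achieves little. The required tail bounds usually come from running the algorithm on many instances and bounding a product of its payoffs. Arguments of this kind appear in the study of help bits~\cite{NRS98}, direct product theorems~\cite{IK10}, and non-uniform security, both classical~\cite{GGKL21,DLW24} and quantum~\cite{CGLQ20,Liu23}.

We build on the recent work of Saks, Srinivasan, and Valieva~\cite{SSV26}. Following Schmidt, Siegel, and Srinivasan~\cite{SSS95}, they replace the exponential moment by an elementary symmetric polynomial. They then read that polynomial as a product over a \emph{random} set of indices, so that a dependence is paid for only when it falls inside the sampled set. We show that this idea has an operator version, and use it to settle the generic effect of salting on quantum preprocessing.

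\subsection{Product moments of operators}

For random variables $X_1,\ldots,X_K\in[0,1]$, the method of~\cite{SSV26} controls the upper tail of $\sum_iX_i$ through
\[
\E_I\,\E\prod_{i\in I}X_i,
\]
where $I$ is a uniformly random $j$-subset of $[K]$. In our setting index $i$ stands for an oracle, held in superposition in its own register. The role of $X_i$ is played by a Hermitian matrix $W_i$ on that register, which measures how much has been learned about the oracle. We construct it with three properties:
\begin{enumerate}[label=(\roman*)]
\item it dominates the payoff of every $T$-query attack on oracle $i$;
\item its initial expectation is close to the best payoff achievable with $n$ additional queries;
\item it lies between $0$ and $\Lambda$, and one query raises it by at most $\Lambda/(n+1)$.
\end{enumerate}
For a shift $a>0$, our potential is the product moment
\[
\Phi_j=\E_I\prod_{i\in I}(a+W_i).
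\]

This potential has two advantages. First, it is linear in each $W_i$, so the operator inequality in (iii) passes through it. The exponential function is not operator monotone and does not allow this step. Second, each branch of a quantum query addresses one oracle, and that oracle belongs to $I$ with probability only $j/K$. The cost of a query is reduced by this factor.

\subsection{Salting under quantum preprocessing}

Salting goes back to Morris and Thompson~\cite{MT79}. Given a game $G$ with a random oracle, one samples $K$ independent oracles. An unbounded preprocessor inspects all of them and produces advice of size $S$. The adversary receives the advice and a uniform salt $k\in[K]$, and plays $G$ on the $k$-th oracle. Its $T$ queries may go to any of the oracles. Write $\eps_{G,K}(S,T)$ for its best success probability, and $\eps_G(T)$ for the best success probability in $G$ without advice.

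After results for particular games~\cite{DTT10,DGK17}, Coretti, Dodis, Guo, and Steinberger~\cite{CDGS18} used presampling~\cite{Unr07} to prove the generic classical bound $\widetilde O(\eps_G(T)+ST/K)$. The obvious attack stores answers for about $S$ salts and gains only about $S/K$. Dong, Liu, and Wu~\cite{DLW24} closed this gap by showing that, for classical adversaries in any idealized model,
\begin{equation}\label{eq:classical}
\eps_{G,K}(S,T)\le 2\eps_G(T)+\frac{2S}{K}
\qquad\text{and}\qquad
\eps_{G,K}(S,T)\le \eps_G(T)+4\sqrt{\frac SK}.
\end{equation}

\paragraph{Quantum queries and quantum advice.}
Generic quantum bounds were proved by Chung, Guo, Liu, and Qian~\cite{CGLQ20} and by Liu~\cite{Liu23}, and recently improved for decision games by Hhan, Jo, and Liu~\cite{HJL26}. Their loss is governed by $ST/K$, where $T$ also counts the challenger's queries. Dong, Liu, and Wu sought a quantum counterpart of~\eqref{eq:classical}. Using compressed oracles~\cite{Zha19}, they obtained one up to logarithmic factors for property-finding games in the random oracle model, such as collision finding. The general case remained open.

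The obstacle they identified was the lack of an average-case quantum direct product theorem, the known ones being worst-case~\cite{LR13}. Ben-David and Ebtehaj~\cite{BE26} have since proved such a theorem, together with a distributional XOR lemma. This is the kind of statement needed when the advice is classical. However, the reduction to direct products runs many copies of the adversary on the same advice, and quantum advice cannot be copied. Our proof does not use~\cite{BE26}.

The factor $T$ has a simple source. To remove the advice one runs the adversary about $S$ times. These runs can touch $ST$ salts, and the baseline argument gives up on all of them. This is wasteful, since only $ST/n$ salts can be queried more than $n$ times. A classical analysis can count the queries to each salt. A quantum adversary has no such counts, and the matrices $W_i$ serve as a substitute.

We prove, for quantum queries and $S$ qubits of advice, that
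\begin{align}
\eps_{G,K}(S,T)&\le 5\,\eps_G(2T)+\frac{96\,S}{K} &&\text{for search games},\label{eq:intro-search}\\
\eps_{G,K}(S,T)&\le 3\,\eps_G(2T)+34\sqrt{\frac SK} &&\text{for decision games},\label{eq:intro-decision}
\end{align}
where in~\eqref{eq:intro-decision} $\eps$ denotes the advantage. The game may have any number of rounds, and no restriction is placed on the challenger's use of its oracle. The oracle may be a random function, a permutation with its inverse, or a quantum unitary with its inverse. The additive term in~\eqref{eq:intro-decision} is optimal up to a constant, and the one in~\eqref{eq:intro-search} up to a factor $O(\log(K/S))$.

Theorem~\ref{thm:main} is more precise. For any fixed $\gamma>0$, it replaces $2T$ by $(1+\gamma)T$ and the leading constants by $1+\gamma$, changing only the constants in the additive terms. Two features of~\eqref{eq:classical} are not recovered. We need the $\gamma T$ extra queries, and if the leading constant is required to be exactly one, our error is $O((S/\gamma K)^{1/3})$ instead of a square root.

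\subsection{Help qubits in query complexity}

Nisan, Rudich, and Saks~\cite{NRS98} studied the same question for decision trees. There are $K$ inputs, a helper supplies a few bits about all of them, and each input must then be solved with few queries. For $T=0$, the quantum version is the problem of random access codes~\cite{Nay99}. Corollary~\ref{cor:help} treats every $T$ and every relation: $o(K)$ help qubits save only an $o(1)$ fraction of the queries, up to an $o(1)$ change in the error.

Besides~\cite{SSV26}, we borrow three ideas. The semidefinite description of query algorithms is due to Barnum, Saks, and Szegedy~\cite{BSS03}. Tensor products of adversary matrices were used by \v Spalek~\cite{Spa08}. Removing quantum advice by a high moment of the payoff operator is due to Liu~\cite{Liu23}; see also~\cite{HJL26}.

\section{Preliminaries}

We first define games, then reduce advice to a moment, and finally collect the inequalities for symmetric means that drive the proof. We write $\preceq$ for the semidefinite order and omit tensor factors equal to the identity $\id$. All registers except the challenger's are finite-dimensional. Throughout, $S,K\ge1$ and $T,n\ge0$ are integers.

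\subsection{Games and salting}

\begin{definition}\label{def:game}
A \emph{game} $G$ consists of a distribution $\mu$ on a finite set $\Omega$ and the following data for each $x\in\Omega$.
\begin{enumerate}[label=(\roman*)]
\item An \emph{oracle} $O_x$, which is a Hermitian unitary on a query register $\rQ$. Some unit vector $\ket\bot$ is fixed by every $O_x$.
\item A \emph{challenger} $C_x$, which is an isometry of $\rC\otimes\rM$ into itself. Here $\rC$ is its private register, initially in a fixed unit vector, and $\rM$ is a message register.
\item An \emph{online oracle} $O'_x$, which is an isometry of $\rC\otimes\rQ$ into itself. The game is \emph{standard} if $O'_x=O_x$ for all $x$.
\item A \emph{payoff} $R_x$. In a \emph{search game}, $R_x$ is a projector on $\rC\otimes\rM$. In a \emph{decision game}, $R_x=B_x\otimes\sigma_z$, where $B_x$ is a $\pm1$-valued observable on $\rC$ and the Pauli matrix $\sigma_z$ acts on the adversary's guess qubit.
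\end{enumerate}
\end{definition}

The expected payoff is the success probability in a search game, and the advantage $2\Pr[\text{win}]-1$ in a decision game. The challenger's coins, measurements, and round counter are kept in $\rC$. The usual oracle $\ket{u,y}\mapsto\ket{u,y\oplus H(u)}$ satisfies (i). So does $1\oplus(\ket1\bra0\otimes U+\ket0\bra1\otimes U^\dagger)$ for any unitary $U$. All games in the introduction are standard. Item (iii) lets us also treat games that block or reprogram the oracle during play.

A \emph{$T$-query strategy} is a circuit with an input register $\rA$ and ancillas. It applies $T$ queries $O'_x$, any finite number of calls $C_x$, and \emph{gates}, in a fixed order. Gates are unitaries that do not depend on $x$ and do not touch $\rC$. Queries and calls may be controlled by a qubit of the adversary, so adaptive schedules are included. In a standard game, a controlled query can be simulated by one ordinary query using $\ket\bot$.

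An \emph{$(n,T)$-strategy} makes $n$ offline queries to $O_x$, interleaved with gates, and then runs a $T$-query strategy. Let $\eps_G(n,T)$ be the supremum of the expected payoff of such strategies on a fixed input, for $x\sim\mu$. Put $\eps_G(T)=\eps_G(0,T)$. For standard games,
\[
\eps_G(n,T)\le\eps_G(n+T).
\]

We keep $x$ in a register $\rX=\mathbb C^\Omega$, and write
\[
\ket\mu=\sum_x\sqrt{\mu(x)}\ket x,\qquad O=\sum_x\proj x\otimes O_x,\qquad R=\sum_x\proj x\otimes R_x.
\]
A strategy then defines an isometry $U$ on $\rX\otimes\rA$, controlled by $x$. Its \emph{payoff operator} is $E=U^\dagger RU$. We have $0\preceq E\preceq\id$ in a search game and $-\id\preceq E\preceq\id$ in a decision game.

\begin{definition}
In the \emph{salted game}, $\bx=(x_1,\ldots,x_K)$ is drawn from $\mu^K$. The adversary receives an $S$-qubit state $\alpha_\bx$ and a uniform $k\in[K]$. It plays against the challenger for $x_k$, and makes $T$ queries to
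\[
\proj0\otimes\id+\proj k\otimes O'_{x_k}+\sum_{i\in[K]\setminus\{k\}}\proj i\otimes O_{x_i}.
\]
The supremum of its expected payoff, over the states $\alpha_\bx$ and the circuits, is $\eps_{G,K}(S,T)$.
\end{definition}

\subsection{From advice to moments}

Fix a salted adversary with advice register $\rA$. Let $U_k$ be its isometry when the salt is $k$, and let $R_k$ be the payoff for salt $k$. Define, on $\rX^{\otimes K}\otimes\rA$,
\[
P_k=U_k^\dagger R_kU_k,\qquad P=\E_kP_k=\sum_\bx\proj\bx\otimes P_\bx.
\]
The adversary's expected payoff is $\eps=\E_\bx\tr(\alpha_\bx P_\bx)$.

\begin{lemma}[cf.~\cite{Liu23}]\label{lem:moment}
For every $a>0$ and integer $m\ge1$,
\[
(\eps+a)^{2m}\le\sum_{s\in\{0,1\}^S}\bigl\|(P+a)^m\,\ket\mu^{\otimes K}\ket s\bigr\|^2 .
\]
\end{lemma}
\begin{proof}
By Jensen's inequality and $\alpha_\bx\preceq\id$,
\[
(\eps+a)^{2m}\le\E_\bx\tr\bigl(\alpha_\bx(P_\bx+a)^{2m}\bigr)\le\E_\bx\tr\bigl((P_\bx+a)^{2m}\bigr).
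\]
Expanding the trace in the basis $\ket s$ gives the stated sum.
\end{proof}

\subsection{Symmetric means}

Let $y_1,\ldots,y_K\in[a,a+\Lambda]$ with $a>0$. For $J\subseteq[K]$ and $0\le j\le|J|$, set
\[
\Phi_j(J)=\E_I\prod_{i\in I}y_i,
\]
where $I$ is a uniform $j$-subset of $J$. Write $\Phi_j=\Phi_j([K])$ and $J-k=J\setminus\{k\}$. Sampling one element of $I$ first gives
\begin{equation}\label{eq:first}
\Phi_{j+1}(J)=\E_{k\in J}\bigl[y_k\Phi_j(J-k)\bigr]\ge a\,\Phi_j(J),\qquad 0\le j<|J|.
\end{equation}
Conditioning on whether a given $k\in J$ belongs to $I$ gives
\begin{equation}\label{eq:split}
\Phi_j(J)=\Bigl(1-\frac j{|J|}\Bigr)\Phi_j(J-k)+\frac j{|J|}\,y_k\Phi_{j-1}(J-k),\qquad 1\le j<|J|.
\end{equation}

\begin{lemma}\label{lem:means}
\begin{enumerate}[label=(\roman*)]
\item If $k\in J$ and $1\le j<|J|$, then $\Phi_j(J)\ge a\,\Phi_{j-1}(J-k)$.
\item If $1\le j<K$ and $\beta=j\Lambda/(Ka)$, then
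\[
\E_{k\in[K]}\frac{y_k}{\Phi_j([K]-k)}\le\frac{(1+\beta)^2}{\Phi_{j-1}}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), substitute $\Phi_j(J-k)\ge a\Phi_{j-1}(J-k)$ and $y_k\ge a$ into~\eqref{eq:split}.

For (ii), inequality~\eqref{eq:first} gives $y_k\Phi_{j-1}([K]-k)\le(1+\Lambda/a)\Phi_j([K]-k)$. Hence~\eqref{eq:split} implies
\[
\Phi_j\le(1+\beta)\,\Phi_j([K]-k).
\]
The same inequality holds with $j-1$ in place of $j$ and the same $\beta$. Put $\bar y=\E_ky_k$. The first inequality bounds the left side of (ii) by $(1+\beta)\bar y/\Phi_j$. The second, together with~\eqref{eq:first}, gives $\Phi_j\ge\bar y\,\Phi_{j-1}/(1+\beta)$. Combining these proves (ii).
\end{proof}

By simultaneous diagonalization, all of these relations remain valid for commuting Hermitian operators with spectra in $[a,a+\Lambda]$.

\section{Certificates for a Single Salt}\label{sec:cert}

Here we construct the matrix $W$ described in the introduction. Lemma~\ref{lem:dual} is the baseline: duality gives one matrix for each number of remaining offline queries. Theorem~\ref{thm:cert} merges these into a single bounded matrix that changes slowly under queries. Lemma~\ref{lem:bilinear} then extends its defining property to the non-unitary circuits that arise in Section~\ref{sec:salting}.

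\subsection{A slowly varying certificate}

\begin{definition}
A positive semidefinite matrix $W$ on $\rX$ is a \emph{$T$-certificate} if $E\preceq W\otimes\id$ for the payoff operator $E$ of every $T$-query strategy, with any input register.
\end{definition}

The input of the strategy may be entangled with $\rX$ in an arbitrary way. Thus a certificate bounds the payoff whatever has been learned about $x$ beforehand.

\begin{lemma}\label{lem:dual}
For every $\xi>0$ there are $T$-certificates $V_0,\ldots,V_n$ such that $\bra\mu V_t\ket\mu\le\eps_G(n,T)+\xi$ for all $t$, and
\[
O(V_{t-1}\otimes\id_\rQ)O\preceq V_t\otimes\id_\rQ,\qquad 1\le t\le n.
\]
\end{lemma}
\begin{proof}[Proof Sketch]
The best payoff of a $(t,T)$-strategy is a concave function of the reduced state on $\rX$. We take $V_n$ to be a supporting linear function near $\proj\mu$, and obtain each $V_{t-1}$ from $V_t$ by convex separation. Appendix~\ref{app:dual} contains the complete argument.
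\end{proof}

These matrices can have very large norm, and they depend on a query count. We cap the norm with an operator monotone function, and remove the count by averaging over $t$.

\begin{theorem}\label{thm:cert}
Let $\lambda\ge2$, $\Lambda=\lambda+1$, and $\xi>0$. There is a $T$-certificate $W\preceq\Lambda\id$ such that
\begin{equation}\label{eq:slow}
O(W\otimes\id_\rQ)O\preceq\Bigl(W+\frac{\Lambda}{n+1}\Bigr)\otimes\id_\rQ
\end{equation}
and
\[
\bra\mu W\ket\mu\le
\begin{cases}
(1+1/\lambda)\,(\eps_G(n,T)+\xi)&\text{in a search game},\\
\eps_G(n,T)+\xi+2/\lambda&\text{in a decision game}.
\end{cases}
\]
\end{theorem}
\begin{proof}
Define
\[
f(w)=\frac{(\lambda+1)w}{\lambda+w}\quad\text{(search)},\qquad
f(w)=\frac{\lambda w}{\lambda+w}+\frac1{\lambda-1}\quad\text{(decision)}.
\]
Both functions have the form $c_1-c_2/(\lambda+w)$ with $c_2>0$. Since matrix inversion reverses order, they are operator monotone on $(-\lambda,\infty)$. Both map $[0,\infty)$ into $[0,\Lambda]$.

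In the search case, $f(w)\ge w$ on $[0,1]$. In the decision case, $f(w)=w-\frac{w^2}{\lambda+w}+\frac1{\lambda-1}\ge w$ on $[-1,1]$. So for the matrices of Lemma~\ref{lem:dual} and the payoff operator $E$ of any $T$-query strategy,
\[
E\preceq f(E)\preceq f(V_t)\otimes\id.
\]
Each $f(V_t)$ is therefore a $T$-certificate of norm at most $\Lambda$, and so is
\[
W=\frac1{n+1}\sum_{t=0}^nf(V_t).
\]
For $1\le t\le n$, operator monotonicity gives $Of(V_{t-1})O=f(OV_{t-1}O)\preceq f(V_t)$. Also $Of(V_n)O\preceq\Lambda\id$. Summing these and using $f(V_0)\succeq0$ proves~\eqref{eq:slow}.

Finally, for $w\ge0$ we have $f(w)\le(1+1/\lambda)w$ in the search case and $f(w)\le w+2/\lambda$ in the decision case. This gives the bound on $\bra\mu W\ket\mu$.
\end{proof}

\subsection{Circuits with contractive gates}

A \emph{contractive circuit} is defined like a $T$-query strategy, except that its gates may be any operators of norm at most one. It defines a linear map $U$ on $\rX\otimes\rA$.

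\begin{lemma}\label{lem:bilinear}
Let $W$ be a $T$-certificate. Let $U$ and $U'$ be the maps of two contractive circuits that differ only in the values of their gates. Then, for all $\phi,\psi\in\rX\otimes\rA$,
\[
|\langle U'\phi,RU\psi\rangle|\le\|W^{1/2}\phi\|\,\|W^{1/2}\psi\|.
\]
\end{lemma}
\begin{proof}
We first show that every contractive circuit satisfies
\begin{equation}\label{eq:contractive}
U^\dagger RU\preceq W\otimes\id.
\end{equation}
Dilate each gate to a unitary using a fresh flag qubit, so that the original gate is applied when the flag remains zero. The result is a genuine strategy. The component of its final state in which all flags are zero is $U\psi$. Since $R$ does not act on the flags, the payoff is $\langle U\psi,RU\psi\rangle$ plus the payoff of the remaining component.

In a search game the latter is nonnegative. In a decision game, add a last gate that swaps the guess qubit with a fresh $\ket+$ whenever some flag is nonzero. The remaining component then has payoff zero. This proves~\eqref{eq:contractive} in both cases.

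In a search game $R\succeq0$, so the lemma follows from~\eqref{eq:contractive} and Cauchy--Schwarz.

In a decision game, add a control qubit to the input. Use the gates of $U'$ when it is $0$ and those of $U$ when it is $1$. At the end, apply a Hadamard gate to the control, and then a CNOT from the control to the guess qubit. These two gates turn the payoff into $\sigma_x\otimes R$. Applying~\eqref{eq:contractive} to the input $\ket0\phi+\ket1\psi$ gives
\[
2\operatorname{Re}\langle U'\phi,RU\psi\rangle\le\|W^{1/2}\phi\|^2+\|W^{1/2}\psi\|^2.
\]
Replace $(\phi,\psi)$ by $(\phi/|z|,z\psi)$ and optimize over nonzero $z\in\mathbb C$.
\end{proof}

\section{Salting with Quantum Advice}\label{sec:salting}

We now combine the certificates of the $K$ salts. Lemma~\ref{lem:cross} bounds the effect of one query on a product moment, and Lemma~\ref{lem:step} bounds the effect of a whole run of the adversary. Iterating the latter gives Theorem~\ref{thm:product}. A choice of parameters then yields the salting theorem, Theorem~\ref{thm:main}, which Table~\ref{tab:compare} compares with earlier results.

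\subsection{A product-moment bound}

In this subsection $W$ is a $T$-certificate satisfying
\begin{equation}\label{eq:assume}
W\preceq\Lambda\id,\qquad O(W\otimes\id_\rQ)O\preceq(W+\delta)\otimes\id_\rQ
\end{equation}
for some $\delta\ge0$. Let $W_i$ be its copy on the $i$-th factor $\rX_i$ of $\rX^{\otimes K}$. Fix $a>0$, put $Y_i=a+W_i$, and form the means $\Phi_j(J)$ from the commuting operators $Y_i$. These means are positive definite.

When the salt is $k$, a salted query is the product of a controlled online query to $x_k$ and the \emph{cross query}
\[
D_k=(\proj0+\proj k)\otimes\id+\sum_{i\in[K]-k}\proj i\otimes O_i.
\]
Here $O_i$ is $O$ acting on $\rX_i\otimes\rQ$. The operator $D_k$ is a Hermitian unitary, and it does not act on $\rX_k$ or $\rC$.

\begin{lemma}\label{lem:cross}
Let $1\le j\le K-2$, $F=\Phi_j([K]-k)$, and $\kappa=\frac{j\delta}{(K-1)a}$. Then
\[
\|F^{1/2}D_kF^{-1/2}\|=\|F^{-1/2}D_kF^{1/2}\|\le\sqrt{1+\kappa}.
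\]
\end{lemma}
\begin{proof}
Write $J=[K]-k$ and fix $i\in J$. By~\eqref{eq:split}, the only part of $F$ that acts on $\rX_i$ is
\[
\frac j{K-1}\,Y_i\otimes\Phi_{j-1}(J-i).
\]
Its second factor is positive and acts on other registers. Hence~\eqref{eq:assume} and Lemma~\ref{lem:means}(i) give
\[
O_iFO_i\preceq F+\frac{j\delta}{K-1}\,\Phi_{j-1}(J-i)\preceq(1+\kappa)F.
\]
Since $D_k$ is block diagonal in the index register, $D_kFD_k\preceq(1+\kappa)F$. This bounds the first norm. The second operator is the adjoint of the first.
\end{proof}

The factor $j/(K-1)$ in $\kappa$ is the probability that the queried salt lies in the sampled set. It is the source of our improvement.

\begin{lemma}\label{lem:step}
For $1\le j\le K-2$ and every $\psi\in\rX^{\otimes K}\otimes\rA$,
\[
\bigl\|\Phi_{j-1}^{1/2}(P+a)\psi\bigr\|\le\exp\Bigl(\frac{j(\Lambda+\delta T)}{(K-1)a}\Bigr)\bigl\|\Phi_{j+1}^{1/2}\psi\bigr\|.
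\]
\end{lemma}
\begin{proof}
Fix $k$, and take $F$ and $\kappa$ as in Lemma~\ref{lem:cross}. The operator $F$ commutes with the adversary's gates, the online queries to $x_k$, the calls to the challenger, and $R_k$. Consequently,
\[
U_\pm=(1+\kappa)^{-T/2}F^{\pm1/2}U_kF^{\mp1/2}
\]
is obtained from the circuit for $U_k$ by replacing each cross query with $(1+\kappa)^{-1/2}F^{\pm1/2}D_kF^{\mp1/2}$. By Lemma~\ref{lem:cross}, this replacement is a contraction. It does not act on $\rX_k$ or $\rC$.

Regard $\rX_k$ as the oracle register of the unsalted game, and all $\rX_i$ with $i\ne k$ as part of the adversary's input. Then $U_+$ and $U_-$ are contractive circuits for $G$ that differ only in their gates. For any $\phi$, Lemma~\ref{lem:bilinear} gives
\begin{align*}
|\langle\phi,P_k\psi\rangle|
&=(1+\kappa)^T\,\bigl|\langle U_-F^{-1/2}\phi,\;R_kU_+F^{1/2}\psi\rangle\bigr|\\
&\le(1+\kappa)^T\,\|W_k^{1/2}F^{-1/2}\phi\|\,\|W_k^{1/2}F^{1/2}\psi\|.
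\end{align*}
We also have $a|\langle\phi,\psi\rangle|\le a\|F^{-1/2}\phi\|\,\|F^{1/2}\psi\|$. Adding the two bounds and applying Cauchy--Schwarz in $\mathbb R^2$, we get
\[
|\langle\phi,(P_k+a)\psi\rangle|\le(1+\kappa)^T\,\langle\phi,Y_kF^{-1}\phi\rangle^{1/2}\,\langle\psi,Y_kF\psi\rangle^{1/2}.
\]

Now average over $k$, recalling that $F=\Phi_j([K]-k)$. By~\eqref{eq:first} and Lemma~\ref{lem:means}(ii),
\[
\E_k[Y_kF]=\Phi_{j+1},\qquad\E_k[Y_kF^{-1}]\preceq(1+\beta)^2\,\Phi_{j-1}^{-1},\qquad\beta=\frac{j\Lambda}{Ka}.
\]
One more application of Cauchy--Schwarz yields
\[
|\langle\phi,(P+a)\psi\rangle|\le(1+\kappa)^T(1+\beta)\,\|\Phi_{j-1}^{-1/2}\phi\|\,\|\Phi_{j+1}^{1/2}\psi\|.
\]
Take $\phi=\Phi_{j-1}(P+a)\psi$ and use $(1+\kappa)^T(1+\beta)\le e^{\kappa T+\beta}$.
\end{proof}

\begin{theorem}\label{thm:product}
Let $W$ be a $T$-certificate satisfying~\eqref{eq:assume}, and put $v=\bra\mu W\ket\mu$. For every $a>0$ and every integer $m$ with $2\le2m\le K-1$,
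\[
\eps_{G,K}(S,T)+a\le(v+a)\exp\Bigl(\frac{S\ln2}{2m}+\frac{m(\Lambda+\delta T)}{(K-1)a}\Bigr).
\]
\end{theorem}
\begin{proof}
Fix an adversary and let $\psi=\ket\mu^{\otimes K}\ket s$. Starting from $\Phi_0=\id$, apply Lemma~\ref{lem:step} with $j=1,3,\ldots,2m-1$. These values sum to $m^2$, so
\[
\|(P+a)^m\psi\|^2\le\exp\Bigl(\frac{2m^2(\Lambda+\delta T)}{(K-1)a}\Bigr)\langle\psi,\Phi_{2m}\psi\rangle.
\]
Since $\psi$ is a product state, every product of $2m$ distinct operators $Y_i$ has expectation $(v+a)^{2m}$. The same is then true of $\Phi_{2m}$. Sum over the $2^S$ values of $s$, apply Lemma~\ref{lem:moment}, and take the $2m$-th root.
\end{proof}

\subsection{The salting theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a game, let $0<\eta\le1$, and set
\[
\theta=\frac SK\Bigl(1+\frac T{n+1}\Bigr).
\]
Then
\[
\eps_{G,K}(S,T)\le
\begin{cases}
(1+4\eta)\,\eps_G(n,T)+48\,\theta/\eta^2&\text{in a search game},\\[0.5ex]
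(1+2\eta)\,\eps_G(n,T)+24\sqrt{\theta/\eta}&\text{in a decision game}.
\end{cases}
\]
\end{theorem}
\begin{proof}
Take $W$ from Theorem~\ref{thm:cert}, with $\lambda\ge2$ to be chosen, and let $v=\bra\mu W\ket\mu$. Then~\eqref{eq:assume} holds with $\delta=\Lambda/(n+1)$, so $\Lambda+\delta T=\Lambda\theta K/S$. We claim that
\begin{equation}\label{eq:claim}
\eps_{G,K}(S,T)\le(1+2\eta)v+\frac{16\Lambda\theta}{\eta}.
\end{equation}
If $\theta>\eta/8$, the right side exceeds one and there is nothing to prove. Otherwise choose
\[
m=\lceil S/\eta\rceil\le\frac{2S}\eta,\qquad a=\frac{8\Lambda\theta}{\eta^2}.
\]
Since $S/K\le\eta/8$, we have $2m\le K/2\le K-1$. The two terms in the exponent of Theorem~\ref{thm:product} satisfy
\[
\frac{S\ln2}{2m}\le\frac\eta2,\qquad\frac{m(\Lambda+\delta T)}{(K-1)a}\le\frac{4\Lambda\theta}{\eta a}=\frac\eta2.
\]
As $e^\eta\le1+2\eta$, we obtain $\eps_{G,K}(S,T)\le v+2\eta(v+a)$, which is~\eqref{eq:claim}.

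For a search game, choose $\lambda=2/\eta$. Then $\Lambda\le3/\eta$ and $(1+2\eta)(1+1/\lambda)\le1+4\eta$. Letting $\xi\to0$ gives the first bound.

For a decision game, the bound is trivial unless $\theta\le\eta/16$. In that case choose $\lambda=\frac12\sqrt{\eta/\theta}\ge2$. Using $\Lambda\le3\lambda/2$ and letting $\xi\to0$, inequality~\eqref{eq:claim} gives
\[
\eps_{G,K}(S,T)\le(1+2\eta)\eps_G(n,T)+\frac6\lambda+\frac{24\lambda\theta}\eta.
\]
Each of the last two terms equals $12\sqrt{\theta/\eta}$.
\end{proof}

\begin{remark}
The choice $n=0$ gives a loss governed by $S(T+1)/K$ with no extra queries. This is the baseline, now without any dependence on the challenger's query count. The next corollary takes $n$ proportional to $T$.
\end{remark}

\begin{corollary}\label{cor:standard}
Every standard game satisfies~\eqref{eq:intro-search} or~\eqref{eq:intro-decision}, according to its type. Moreover, for $0<\gamma\le1$, standard games of both types satisfy
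\[
\eps_{G,K}(S,T)\le\eps_G\bigl(\lfloor(1+\gamma)T\rfloor\bigr)+66\Bigl(\frac S{\gamma K}\Bigr)^{1/3}.
\]
\end{corollary}
\begin{proof}
For the first statement take $n=T$ and $\eta=1$, so that $\theta\le2S/K$. For the second take $n=\lfloor\gamma T\rfloor$, so that $\theta\le2S/(\gamma K)$. We may assume $\theta\le1$ and set $\eta=\theta^{1/3}$. In both cases of Theorem~\ref{thm:main}, the excess over $\eps_G(n,T)$ is then at most $52\,\theta^{1/3}$.
\end{proof}

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c|c}
\textbf{Reference}&\textbf{Queries and advice}&\textbf{Games}&\textbf{Loss governed by}\\\hline
\cite{CDGS18}&classical&general, random oracle&$ST/K$\\[0.6ex]
\cite{DLW24}&classical&general, any oracle&$S/K$\\[0.6ex]
\cite{CGLQ20,Liu23,HJL26}&quantum&general, random oracle&$ST/K$\\[0.6ex]
\cite{DLW24}&quantum&property finding, random oracle&$S/K$\\[0.6ex]
This work&quantum&general, any oracle&$S/K$
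\end{tabular}
\caption{Generic salting bounds for standard games. The last column omits logarithmic factors in earlier work and the roots taken for decision games. Our bound compares with $(1+\gamma)T$ unsalted queries, for any fixed $\gamma>0$.}
\label{tab:compare}
\end{table}

Any lower bound without advice can now be transferred to the salted game, regardless of how it was proved. We give two examples.

\begin{corollary}
The following hold for $T$ quantum queries and $S$ qubits of advice.
\begin{enumerate}[label=(\roman*)]
\item For $K$ independent random functions with range $[N]$, the probability of finding a collision in the challenged function is $O((T+1)^3/N+S/K)$.
\item For an ideal cipher $(\pi_k)_{k\in[K]}$ on $\{0,1\}^{2b}$, with forward and inverse queries, the probability of finding $u,w\in\{0,1\}^b$ with $\pi_k(u\|0^b)=w\|0^b$ for the challenged key $k$ is $O((T+1)^2/2^b+S/K)$.
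\end{enumerate}
\end{corollary}
\begin{proof}
For a single oracle and no advice, the success probabilities are $O((T+1)^3/N)$ by~\cite{Zha19} and $O((T+1)^2/2^b)$ by~\cite{CP24}. Apply~\eqref{eq:intro-search}.
\end{proof}

Part (i) removes the logarithmic factors from the collision bound of~\cite{DLW24}. Part (ii) lies outside the random oracle model treated by their quantum theorem.

\section{Help Qubits and Tightness}\label{sec:tight}

This section has two parts. Corollary~\ref{cor:help} converts the salting theorem into a worst-case statement about query complexity. Theorem~\ref{thm:tight} shows that the additive terms in Theorem~\ref{thm:main} cannot be substantially reduced.

\subsection{A worst-case bound}

\begin{corollary}\label{cor:help}
Consider a relation with finitely many inputs and outputs, in the usual quantum query model. Suppose that every $K$-tuple of inputs has an $S$-qubit help state such that, for each $k$, an algorithm given this state and $T$ queries to the tuple solves the $k$-th input with probability at least $p$. The algorithm may depend on $k$ but not on the tuple.

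Then, for $0<\gamma\le1$, some algorithm with no help and at most $(1+\gamma)T$ queries solves every single input with probability at least $p-67\,(S/\gamma K)^{1/3}$.
\end{corollary}
\begin{proof}
Each distribution $\mu$ on inputs defines a standard search game with $\eps_{G,K}(S,T)\ge p$. By Corollary~\ref{cor:standard}, the supremum of the $\mu$-average success probability, over algorithms with $\lfloor(1+\gamma)T\rfloor$ queries and no help, is at least $p-66(S/\gamma K)^{1/3}$. The vectors of success probabilities of these algorithms form a convex set, because algorithms can be mixed. The minimax theorem therefore gives the same lower bound for the supremum of the worst-case success probability.
\end{proof}

\subsection{Matching attacks}

\begin{theorem}\label{thm:tight}
Let $\theta$ be as in Theorem~\ref{thm:main}, and assume $\theta\le1$.
\begin{enumerate}[label=(\roman*)]
\item There is a decision game with $\eps_G(n,T)=0$ and $\eps_{G,K}(S,T)\ge\frac19\sqrt\theta$.
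\item There is a standard decision game with $\eps_G(n+T)=0$ and $\eps_{G,K}(S,T)\ge\frac19\sqrt{S/K}$.
\item For each integer $1\le\ell\le S$, there is a standard search game with $\eps_G(n+T)=2^{-\ell}$ and $\eps_{G,K}(S,T)\ge S/(2\ell K)$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof Sketch]
The secrets are parities that are too long to compute within the query budget. The advice stores majorities of these parities, or the parities themselves. See Appendix~\ref{app:tight} for the calculation.
\end{proof}

By (i), the decision bound in Theorem~\ref{thm:main} has the right dependence on all four parameters $S,T,K,n$. That game blocks online queries to the challenged salt, so it is not standard. Parts (ii) and (iii) concern standard games. When $2\log_2(K/S)\le S\le K/2$, taking $\ell=\lceil2\log_2(K/S)\rceil$ in (iii) shows that the term $S/K$ in~\eqref{eq:intro-search} is optimal up to a factor $O(\log(K/S))$.

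\section*{AI methodology}
The results, proofs, and text of this paper were produced by an AI system. They have not been checked by a human referee or a proof assistant.

\appendix

\section{Deferred Proofs of Section~\ref{sec:cert}}
\subsection{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

We use two facts from finite-dimensional convexity~\cite[Theorems 23.4 and 31.1]{Roc70}. A finite concave function has a supergradient at each interior point of its domain. Also, if $h\le g$ are finite functions on a convex set with nonempty interior, with $h$ concave and $g$ convex, then some affine function lies between them on that set.

For $\Gamma\succeq0$ on $\rX$, let $h_t(\Gamma)$ be the supremum of $\langle\psi,E\psi\rangle$. Here $\psi\in\rX\otimes\rA$ ranges over purifications of $\Gamma$, and $E$ over payoff operators of $(t,T)$-strategies. Any two purifications are related by a unitary on the workspace after adding ancillas, and a strategy may begin with this unitary. So the supremum is unchanged if we fix one purification. In particular, $h_t(\proj\mu)=\eps_G(t,T)$.

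The function $h_t$ is positively homogeneous and satisfies $0\le h_t(\Gamma)\le\tr\Gamma$. In a decision game, nonnegativity holds because the guess can be flipped. We need three further properties.

\paragraph{Concavity.}
Let $\psi,\psi'$ purify $\Gamma,\Gamma'$, and fix a strategy for each. Then $\ket0\psi+\ket1\psi'$ purifies $\Gamma+\Gamma'$. By inserting controlled calls that are switched off, we may give the two strategies the same schedule. Let the new qubit select which gates are used. The payoff of the combined strategy is the sum of the two payoffs. Thus $h_t$ is superadditive, and hence concave.

\paragraph{One query.}
For $t\ge1$ and $\rho\succeq0$ on $\rX\otimes\rQ$,
\begin{equation}\label{eq:onequery}
h_t\bigl(\tr_\rQ(O\rho O)\bigr)\ge h_{t-1}(\tr_\rQ\rho).
\end{equation}
Indeed, let $\phi$ purify $\rho$. Then $O\phi$ purifies $\tr_\rQ(O\rho O)$. Since $O^2=\id$, one offline query turns it into $\phi$, which purifies $\tr_\rQ\rho$. Any $(t-1,T)$-strategy can follow.

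\paragraph{Perturbation.}
For $\zeta>0$, let $\Gamma_\zeta=\proj\mu+\zeta\id$. It is purified by $\ket\mu\ket\star+\sqrt\zeta\sum_x\ket x\ket x$, where $\ket\star$ is orthogonal to all $\ket x$. Payoff operators have norm at most one, so
\[
h_n(\Gamma_\zeta)\le\eps_G(n,T)+2\sqrt{\zeta|\Omega|}+\zeta|\Omega|.
\]
Fix $\zeta$ so that the right side is at most $\eps_G(n,T)+\xi$.

\medskip
We now construct Hermitian matrices $V_t$, in decreasing order of $t$, such that
\begin{equation}\label{eq:major}
\tr(V_t\Gamma)\ge h_t(\Gamma)\qquad\text{for all }\Gamma\succeq0.
\end{equation}
Note that~\eqref{eq:major} forces $V_t\succeq0$.

Let $V_n$ be a supergradient of $h_n$ at the positive definite point $\Gamma_\zeta$. Testing the supergradient inequality at $0$ and $2\Gamma_\zeta$ gives $\tr(V_n\Gamma_\zeta)=h_n(\Gamma_\zeta)$. Therefore~\eqref{eq:major} holds for $t=n$, and
\[
\bra\mu V_n\ket\mu\le\tr(V_n\Gamma_\zeta)\le\eps_G(n,T)+\xi.
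\]

Given $V_t$ with $t\ge1$, define
\[
g(\Gamma)=\min\bigl\{\tr\bigl(O(V_t\otimes\id)O\,\rho\bigr):\rho\succeq0,\ \tr_\rQ\rho=\Gamma\bigr\}.
\]
This function is finite and convex on the positive semidefinite cone. By~\eqref{eq:major} and~\eqref{eq:onequery}, we have $g\ge h_{t-1}$. So an affine function lies between them. It is linear because $g(0)=h_{t-1}(0)=0$. Write it as $\Gamma\mapsto\tr(V_{t-1}\Gamma)$.

The lower bound on this function is~\eqref{eq:major} for $t-1$. The upper bound says that
\[
\tr\bigl((V_{t-1}\otimes\id)\rho\bigr)\le\tr\bigl(O(V_t\otimes\id)O\,\rho\bigr)\qquad\text{for all }\rho\succeq0.
\]
Thus $V_{t-1}\otimes\id\preceq O(V_t\otimes\id)O$. Conjugating by $O$ gives the inequality in the lemma.

Finally, compressing that inequality to the vector $\ket\bot$ of $\rQ$ shows that $V_0\preceq\cdots\preceq V_n$. For $t=0$, condition~\eqref{eq:major} says exactly that $V_0$ is a $T$-certificate. Hence every $V_t$ is a $T$-certificate, and $\bra\mu V_t\ket\mu\le\bra\mu V_n\ket\mu\le\eps_G(n,T)+\xi$. \qed

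\section{Deferred Proofs of Section~\ref{sec:tight}}
\subsection{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

In all three games $x$ is a uniform bit string, $O_x$ is the usual bit oracle, and the challenger sends no messages. We use the fact that the output probabilities of a $q$-query algorithm are polynomials of degree at most $2q$ in the input bits~\cite{BBC01}. Such polynomials are uncorrelated with any parity of more than $2q$ bits.

For (i), let $x$ have $2n+1$ bits, let the hidden bit be their parity, and let the online oracle be the identity. Then $\eps_G(n,T)=0$. The attack is the familiar one for Yao's box problem~\cite{Yao90,CDGS18}. Put
\[
g=1+\Bigl\lfloor\frac T{2n+1}\Bigr\rfloor,\qquad\text{so that}\qquad\frac\theta3\le\frac{Sg}K\le\theta\le1.
\]
Let $L$ be the largest odd integer not exceeding $K/(Sg)$. Form $S$ disjoint groups of salts, each consisting of $L$ blocks of $g$ salts. They cover at least a third of all salts. The \emph{value} of a block is the XOR of its $g$ hidden bits. For each group, the advice stores the majority of its $L$ block values.

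Given a covered salt, the adversary reads the other $g-1$ oracles in its block, using at most $T$ queries. It guesses that the block value equals the stored majority and solves for the hidden bit. Given an uncovered salt, it guesses at random.

If $Z$ is a sum of $L$ independent uniform signs, the advantage on a covered salt is $\E|Z|/L$. Since $\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}\ge\sqrt{L/3}$, the overall advantage is at least
\[
\frac13\cdot\frac1{\sqrt{3L}}\ge\frac13\sqrt{\frac{Sg}{3K}}\ge\frac19\sqrt\theta.
\]

For (ii), use the standard game whose hidden bit is the parity of $2(n+T)+1$ bits. Then $\eps_G(n+T)=0$. The same attack with $g=1$ makes no queries and has advantage at least $\frac19\sqrt{S/K}$.

For (iii), let $x$ consist of $\ell$ strings of length $2(n+T)+1$. The adversary wins by outputting the vector $s(x)\in\{0,1\}^\ell$ of their parities. If $p_z(x)$ is its probability of outputting $z$, its success probability is
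\[
2^{-\ell}\sum_z\sum_{u\in\{0,1\}^\ell}\E_x\bigl[p_z(x)(-1)^{u\cdot(z+s(x))}\bigr].
\]
With $n+T$ queries, every term with $u\ne0$ vanishes, so this equals $2^{-\ell}$. In the salted game, the advice can store the answers for $\lfloor S/\ell\rfloor\ge S/(2\ell)$ salts. \qed

\end{document}
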